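\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Syn}{\mathbf{S}_\Sigma}
\newcommand{\FTerm}{\mathbf{FTerm}_\Sigma}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\bend}[1]{\ulcorner #1\urcorner}
\newcommand{\id}{\mathrm{id}}
\newcommand{\poi}{\mathbin{;}}
\newcommand{\RS}{\mathcal{R}}

\title{Convex rewriting by filling a hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonchi, Gadducci, Kissinger, Soboci\'nski and Zanasi proved that rewriting
string diagrams modulo the laws of symmetric monoidal categories coincides with
convex double pushout (DPO) rewriting of hypergraphs. We give a short,
self-contained proof of this theorem, for arbitrary signatures and rules.

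The proof marks the hole of a DPO context with one new hyperedge. The side
conditions of convex rewriting then say exactly that the marked context is
monogamous and acyclic, so that it is itself a string diagram. Soundness and
completeness follow together. No property of Frobenius monoids is needed, nor
the uniqueness of boundary complements.
\end{abstract}

\section{Introduction}

A rewrite rule $\langle l,r\rangle$ applies to an arrow $d$ of a symmetric
monoidal category (SMC) when $d$ can be written as
$c_1\poi(\id\oplus l)\poi c_2$. This is awkward to test on terms, because the
equality is taken modulo the laws of SMCs. Bonchi et al.~\cite{BGKSZ} replace
terms by hypergraphs, on which those laws hold automatically. Their main result,
the adequacy theorem \cite[Theorem~5.6]{BGKSZ}, identifies the DPO steps that
correspond to rewrites of terms: the matching must be \emph{convex} and the
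pushout complement must be a \emph{boundary complement}.

Their proof passes through a larger theory. It presents all cospans of
hypergraphs by adding a special Frobenius monoid to the syntax, and matches DPO
rewriting with rewriting in that setting. It then returns to SMCs by four further
results: faithfulness of the interpretation, obtained from an amalgamation
theorem for categories; a factorisation of a hypergraph around a convex
sub-hypergraph; a description of the image of the interpretation; and uniqueness
of boundary complements.

Our approach is to study the context instead of the hypergraph being rewritten.
Call a monogamous acyclic cospan a \emph{net}. Given a DPO context $K$, let
$K^\bullet$ be the result of putting a single hyperedge, with a fresh label
$\bullet$, in its hole. We prove two facts.
\begin{enumerate}
\item Diagrams are the same thing as nets (Theorem~\ref{thm:nets}). The proof is
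a recursion that removes one hyperedge at a time.
\item A DPO step out of a net is convex exactly when $K^\bullet$ is a net
(Lemma~\ref{lem:hole}). The proof follows a single path.
\end{enumerate}
The first fact holds for every signature, so it applies to $K^\bullet$ and turns
it into a diagram $c_1\poi(\id\oplus\bullet)\poi c_2$. Filling the hole with $l$
and with $r$ gives the two sides of the rewrite. Both sides come from one
context, so there are never two complements to compare. Beyond the elementary
description of pushouts, the only result we import is Mac Lane's coherence
theorem for symmetries.

\paragraph{Related work.}
The journal version~\cite{II} of~\cite{BGKSZ} also builds on the Frobenius
presentation~\cite{I}. The statement of Theorem~\ref{thm:nets} is well known.
Besides~\cite{BGKSZ}, it appears in topological form in the work of Joyal and
Street~\cite{JS} and in combinatorial form in that of Hellstr\"om~\cite{Hel}.
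Cutting a graph into layers and exchanging independent layers is the classical
way to prove such statements; see~\cite{FD} for a related use of topological
sortings. We arrange this idea as one recursion, with no need to compare whole
orderings. Quoting Theorem~\ref{thm:nets} would remove the Frobenius theory from
the original argument, but would leave the convex factorisation and the
uniqueness of complements in place.

The hole also has precedents. Syntactic contexts are described with an extra
generator in \cite[Section~2]{BGKSZ}, and filling a marked hyperedge is hyperedge
replacement~\cite{Hab}. Reading a DPO step as two cospans placed in one context
goes back to Gadducci and Heckel~\cite{GH}. Closest to Lemma~\ref{lem:hole} is
the observation that a connected subgraph of an acyclic graph is convex exactly
when contracting it creates no cycle \cite[Lemma~21]{MV}; see also the structured
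subgraphs of~\cite{CH}. Hellstr\"om~\cite{Hel2} likewise relates convexity of a
left-hand side to its behaving as a symbol of an extended signature. Our
contribution is to show that one condition on $K^\bullet$ captures convex
matchings and boundary complements together, including for disconnected rules
and rules with bare wires, and to derive adequacy from it.

\paragraph{Structure of the paper.}
Section~\ref{sec:background} fixes notation. Section~\ref{sec:nets} identifies
diagrams with nets. Section~\ref{sec:dpo} recalls convex DPO rewriting, and
Section~\ref{sec:adequacy} proves its adequacy. Numbered references
to~\cite{BGKSZ} are to the arXiv version.

\section{Background}\label{sec:background}

\paragraph{Notation.}
Composition $\poi$ is written in diagrammatic order. Juxtaposition of lists is
concatenation, and $\id_x$ is the identity on the length $|x|$ of a list $x$. We
write $u\sim u'$ if $u$ and $u'$ are duplicate-free lists with the same entries.

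\paragraph{PROPs.}
A PROP is a symmetric strict monoidal category whose objects are the natural
numbers, with $\oplus$ acting on them by addition. A signature $\Sigma$ is a set
of generators $o\colon n\to m$. The free PROP on $\Sigma$ is $\Syn$, and its
arrows are called \emph{diagrams}. A \emph{permutation} is a diagram built from
identities and symmetries, and a \emph{layer} is a diagram
$\id_k\oplus o\oplus\id_{k'}$ with $o\in\Sigma$. Since
$a\oplus b=(a\oplus\id)\poi(\id\oplus b)$, every diagram is a composite of
permutations and layers.

By coherence~\cite{ML}, two permutations that rearrange their wires in the same
way are equal. So for $u\sim u'$ there is a unique permutation $\pi(u,u')$ taking
the position of each entry in $u$ to its position in $u'$. It satisfies
$\pi(u,u)=\id$ and $\pi(u,u')\poi\pi(u',u'')=\pi(u,u'')$. For
$o\colon|s|\to|t|$, naturality of the symmetries gives
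\begin{equation}\label{eq:nat}
(\id_x\oplus o\oplus\id_y)\poi\pi(xty,x'ty')
=\pi(xsy,x'sy')\poi(\id_{x'}\oplus o\oplus\id_{y'}),
\end{equation}
as the two permutations are the same except for the width of the block $t$ or
$s$.

\paragraph{Rewriting in a PROP.}
A \emph{rewriting system} $\RS$ is a set of pairs $\langle l,r\rangle$ of
diagrams $l,r\colon i\to j$. For $d,e\colon n\to m$ we write
$d\Rightarrow_\RS e$ if there are such a rule and diagrams $c_1\colon n\to k+i$
and $c_2\colon k+j\to m$ with
\begin{equation}\label{eq:rew}
d=c_1\poi(\id_k\oplus l)\poi c_2,\qquad e=c_1\poi(\id_k\oplus r)\poi c_2.
\end{equation}

\paragraph{Hypergraphs and cospans.}
A \emph{hypergraph} has finitely many nodes and hyperedges. Each hyperedge has a
label $o\colon k\to k'$ in $\Sigma$, a list of $k$ source nodes and a list of
$k'$ target nodes. Homomorphisms preserve these data, and pushouts are computed
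on nodes and on hyperedges separately.

A map from the discrete hypergraph $n$ to $G$ is a list of $n$ nodes. A cospan
$n\to G\leftarrow m$ is therefore a triple $(u,G,v)$, with \emph{input list} $u$
and \emph{output list} $v$. Cospans up to isomorphism form a PROP $\FTerm$. The
sum $\oplus$ is disjoint union, and composition glues the output list of the
first cospan to the input list of the second, entry by entry. The
\emph{interpretation} $\sem{\cdot}\colon\Syn\to\FTerm$ is the PROP morphism
sending $o$ to $(s,G,t)$, where $G$ consists of distinct nodes $st$ and one
hyperedge labelled $o$, with sources $s$ and targets $t$.

\section{Diagrams as nets}\label{sec:nets}

A \emph{path} is a sequence $\alpha_0h_1\alpha_1\cdots h_q\alpha_q$ with
$q\geq1$, in which each hyperedge $h_p$ has $\alpha_{p-1}$ as a source and
$\alpha_p$ as a target. It is a \emph{cycle} if $\alpha_0=\alpha_q$. Let
$\mathsf{s}(G)$ and $\mathsf{t}(G)$ be the concatenations, in any order, of all
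the source lists and of all the target lists of $G$.

\begin{defn}[Nets]
A cospan $(u,G,v)$ is \emph{monogamous} if every node occurs exactly once in
$u\,\mathsf{t}(G)$ and exactly once in $v\,\mathsf{s}(G)$. It is a \emph{net} if,
in addition, $G$ has no cycle. A hyperedge of a net is \emph{ready} if all its
sources lie in $u$.
\end{defn}

This notion of monogamy is that of \cite[Definition~3.6]{BGKSZ}, reworded. If $h$
is ready, its sources are not targets, not outputs, and not sources of any other
hyperedge. Deleting $h$ and its sources thus leaves a hypergraph, denoted $G-h$.

\begin{lem}\label{lem:peel}\leavevmode
\begin{enumerate}
\item[(a)] A net with at least one hyperedge has a ready one.
\item[(b)] Let $h$ be ready in a net $(u,G,v)$, with label $o$, sources $s$ and
targets $t$, and let $u\sim xsy$. Then $(xty,G-h,v)$ is a net, and
\[(u,G,v)=\sem{\pi(u,xsy)\poi(\id_x\oplus o\oplus\id_y)}\poi(xty,G-h,v).\]
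\item[(c)] If $(xty,H,v)$ is a net and $o$ has $|t|$ outputs, then
$\sem{\id_x\oplus o\oplus\id_y}\poi(xty,H,v)$ is a net $(xsy,G,v)$. It has a
ready hyperedge $h$ with label $o$, sources $s$ and targets $t$, such that
$G-h=H$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) A hyperedge that is not ready has a source that is a target of some
hyperedge. If none were ready, walking backwards would produce a cycle.

(b, c) Precomposing with $\sem{\pi(u,u')}$ replaces the input list $u'$ by $u$.
Precomposing with $\sem{\id_x\oplus o\oplus\id_y}$ adjoins fresh nodes $s$ and a
hyperedge $h$ from $s$ to $t$, and replaces the input list $xty$ by $xsy$. This
gives the stated descriptions of the composites. Adjoining or deleting $h$ and
$s$ in this way adds or removes one copy of $s$ in each of the two lists that
define monogamy, and otherwise only reorders them. Also, $h$ lies on no cycle,
since none of its sources is a target. So both operations preserve nets.
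\end{proof}

\begin{thm}\label{thm:nets}
For every signature $\Sigma$, the interpretation $\sem{\cdot}$ is a bijection
from diagrams $n\to m$ to nets $n\to m$.
\end{thm}
\begin{proof}
We define an inverse $T$ by recursion on the number of hyperedges. If $G$ has
none, then $u\sim v$ and we put $T(u,G,v)=\pi(u,v)$. Otherwise we choose $h,x,y$
as in Lemma~\ref{lem:peel}(b) and put
\begin{equation}\label{eq:T}
T(u,G,v)=\pi(u,xsy)\poi(\id_x\oplus o\oplus\id_y)\poi T(xty,G-h,v).
\end{equation}
We show by induction that the choices do not matter, and that
\begin{equation}\label{eq:perm}
T(u,G,v)=\pi(u,u')\poi T(u',G,v)\qquad\text{whenever }u\sim u'.
\end{equation}
Both claims are clear when $G$ has no hyperedges. For the inductive step, first
fix $h$ and let $x',y'$ be another choice of lists. In~\eqref{eq:T}, replace the
last factor by $\pi(xty,x'ty')\poi T(x'ty',G-h,v)$, using~\eqref{eq:perm} for
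$G-h$. By~\eqref{eq:nat}, the result is the expression given by $x',y'$.

Next let $h'\neq h$ be ready, with label $o'$, sources $s'$ and targets $t'$. By
monogamy $s$ and $s'$ are disjoint, so $u\sim ss'z$ for some $z$. Each of $h,h'$
stays ready when the other is deleted. Removing $h$ and then $h'$, or $h'$ and
then $h$, gives in both cases
\[\pi(u,ss'z)\poi(o\oplus o'\oplus\id_z)\poi T(tt'z,G-h-h',v),\]
by the interchange law
$(o\oplus\id)\poi(\id\oplus o')=o\oplus o'=(\id\oplus o')\poi(o\oplus\id)$.
So the choices do not matter. Making the same choices for $u$ and $u'$ now
gives~\eqref{eq:perm} for $G$. Isomorphic nets offer the same choices, so they
have the same image under $T$.

Lemma~\ref{lem:peel}(b) and induction give $\sem{T(X)}=X$ for every net $X$.
Conversely, let $Y$ be a net and $a$ a permutation or layer composable with it.
Then $\sem a\poi Y$ is a net and
\[T(\sem a\poi Y)=a\poi T(Y).\]
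This is~\eqref{eq:perm} for a permutation, and Lemma~\ref{lem:peel}(c)
with~\eqref{eq:T} for a layer. Write a diagram $d$ as a composite of such arrows
and apply this repeatedly, starting from $Y=\sem{\id_m}$. It follows that
$\sem d$ is a net and $T(\sem d)=d$.
\end{proof}

\section{Convex DPO rewriting}\label{sec:dpo}

In~\cite{BGKSZ} a diagram $d\colon n\to m$ with $\sem d=(u,D,v)$ is presented to
the DPO mechanism as a cospan $\Phi(\bend d)$. Here $\bend d$ bends the inputs of
$d$ into outputs with a cap, and $\Phi$ extends $\sem\cdot$ by interpreting each
bent wire as a single node. Thus $\Phi(\bend d)$ is just
$0\to D\leftarrow n+m$, with interface list $uv$, and we may take this as its
definition. Likewise, $\Phi(\bend\RS)$ contains a span
$L\xleftarrow{aa'}i+j\xrightarrow{bb'}R$ for each rule $\langle l,r\rangle$ of
$\RS$, where $\sem l=(a,L,a')$ and $\sem r=(b,R,b')$. The splittings $n+m$ and
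$i+j$ are part of the data.

\begin{defn}[Convex DPO step {\cite[Definitions~5.1, 5.4, 5.5]{BGKSZ}}]
\label{def:step}
We write $\Phi(\bend d)\Rrightarrow_{\Phi(\bend\RS)}\Phi(\bend e)$ if, for some
span in $\Phi(\bend\RS)$, there is a commutative diagram
\begin{equation}\label{eq:dpo}
\vcenter{\xymatrix@R=16pt@C=32pt{
L\ar[d]_f & i+j\ar[l]_{aa'}\ar[r]^{bb'}\ar[d]^{st} & R\ar[d]\\
D & C\ar[l]_g\ar[r] & E\\
& n+m\ar[ul]\ar[u]_{uv}\ar[ur] &}}
\end{equation}
whose squares are pushouts, whose diagonal arrows are the interfaces of
$\Phi(\bend d)$ and $\Phi(\bend e)$, and which satisfies the following
conditions. The lists $s,t,u,v$ have lengths $i,j,n,m$.
\begin{itemize}
\item[(B1)] The list $st$ is duplicate-free.
\item[(B2)] The cospan $(tu,C,sv)$ is monogamous.
\item[(M)] The map $f$ is mono and its image is \emph{convex}: a path of $D$
between nodes of $f(L)$ uses only hyperedges of $f(L)$.
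\end{itemize}
Conditions (B1) and (B2) make $C$ a \emph{boundary complement}, and (M) makes $f$
a \emph{convex matching}.
\end{defn}

\begin{rmk}
The arrow $n+m\to C$ in~\eqref{eq:dpo} is the one that witnesses (B2). This is
implicit in~\cite{BGKSZ}, and the theorem requires it. For example, take
$d=l=\id_2$, let $r$ be the symmetry, and let $C$ consist of the four nodes $st$.
The lists $u=s$, $v=t$ witness (B2). If the diagram could use $u=v=t$ instead, it
would rewrite $\id_2$ to itself, whereas~\eqref{eq:rew} only yields the symmetry.
\end{rmk}

We give a name to the middle column of~\eqref{eq:dpo}.

\begin{defn}[Contexts]
A \emph{context} $K=(C,s,t,u,v)$ is a hypergraph with four lists of nodes, of
lengths $i,j,n,m$, taken up to isomorphism. For a cospan
$X=(a,L,a')\colon i\to j$, the cospan $K[X]\colon n\to m$ is obtained from the
disjoint union of $C$ and $L$ by gluing $s$ to $a$ and $t$ to $a'$. Its input and
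output lists are the images of $u$ and $v$.
\end{defn}

This gluing is the pushout of $L\leftarrow i+j\to C$. So, leaving aside the three
conditions, a diagram~\eqref{eq:dpo} amounts to a context $K$ with
\begin{equation}\label{eq:fill}
\sem d=K[\sem l],\qquad\sem e=K[\sem r].
\end{equation}

\section{Adequacy}\label{sec:adequacy}

Let $\bullet\colon i\to j$ be a generator not in $\Sigma$, and put
$K^\bullet=K[\sem\bullet]$. This cospan over $\Sigma+\{\bullet\}$ is $(u,C,v)$
with one extra hyperedge, labelled $\bullet$, from $s$ to $t$. Note that
$K^\bullet$ determines $K$.

\begin{exm}
Take generators $o_1,o_2,o_3\colon1\to1$ and match $l=o_1\oplus o_3$ in
$d=o_1\poi o_2\poi o_3$. The context has nodes $s_1,s_2,t_1,t_2$, input $s_1$,
output $t_2$, and a hyperedge $o_2$ from $t_1$ to $s_2$. It satisfies (B1) and
(B2), but the matching is not convex because it skips $o_2$. In $K^\bullet$ this
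defect appears as the cycle $t_1\,o_2\,s_2\bullet t_1$.
\end{exm}

Every failure of convexity has this form.

\begin{lem}\label{lem:hole}
Let $X=(a,L,a')$, and suppose that the hypergraph $D$ of $K[X]$ is acyclic. Then
\textup{(B1)}, \textup{(B2)} and \textup{(M)} hold if and only if $K^\bullet$ is
a net.
\end{lem}
\begin{proof}
Condition (B2) and monogamy of $K^\bullet$ are the same statement: each node of
$C$ occurs exactly once in $tu\,\mathsf{t}(C)$ and exactly once in
$sv\,\mathsf{s}(C)$. If $K^\bullet$ is a net then (B1) holds too, because $s$ and
$t$ are duplicate-free by monogamy and disjoint by acyclicity. We may therefore
assume (B1) and (B2), and must show that (M) holds exactly when $K^\bullet$ is
acyclic.

By (B1), the pushout $D$ consists of a copy of $L$, the hyperedges of $C$, and
the nodes of $C$ outside $st$. The map $g\colon C\to D$ sends $st$ into $L$ and
is the identity on all other nodes and on hyperedges. In particular $f$ is mono.
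Call a path in $C$ from a node of $t$ to a node of $s$ a \emph{detour}.

\emph{$K^\bullet$ has a cycle if and only if there is a detour.} The hyperedge
$\bullet$ closes any detour to a cycle. Conversely, $C$ is acyclic because it
maps to $D$, so a cycle of $K^\bullet$ passes through $\bullet$. The stretch from
one passage through $\bullet$ to the next is nonempty by (B1), and is a detour.

\emph{$L$ fails to be convex if and only if there is a detour.} The image of a
detour under $g$ violates convexity. Conversely, take a path between nodes of $L$
that uses a hyperedge $h$ outside $L$. Shorten it so that it runs from the last
node of $L$ before $h$ to the first node of $L$ after $h$. Its inner nodes are
now outside $L$. So are its hyperedges, since each one other than $h$ meets an
inner node. Hence it is the image of a path in $C$ with both ends in $st$. The
first node of that path is in $\mathsf{s}(C)$, so by (B2) it is not in $s$, and
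it lies in $t$. Dually, the last node lies in $s$. This path is a detour.
\end{proof}

We next compare contexts with their syntactic counterparts. Let
$c_1\colon n\to k+i$ and $c_2\colon k+j\to m$ be diagrams, with
$\sem{c_1}=(u,C_1,ws)$ and $\sem{c_2}=(w't,C_2,v)$, where $|w|=|w'|=k$. Gluing
$C_1$ to $C_2$ along $w$ and $w'$ gives a context $K_{c_1,c_2}=(C,s,t,u,v)$. For
every cospan $X=(a,L,a')\colon i\to j$,
\begin{equation}\label{eq:plug}
K_{c_1,c_2}[X]=\sem{c_1}\poi(\id_k\oplus X)\poi\sem{c_2},
\end{equation}
because both sides are the disjoint union of $C_1$, $L$ and $C_2$ with $w,s,t$
glued to $w',a,a'$ respectively.

\begin{lem}\label{lem:context}
$K^\bullet$ is a net if and only if $K=K_{c_1,c_2}$ for some $c_1,c_2$ in $\Syn$.
\end{lem}
\begin{proof}
We use Theorem~\ref{thm:nets} for the signature $\Sigma+\{\bullet\}$.
By~\eqref{eq:plug}, $K_{c_1,c_2}^\bullet$ is the interpretation of
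$c_1\poi(\id_k\oplus\bullet)\poi c_2$, so it is a net. Conversely, suppose that
$K^\bullet$ is a net, and compute $T(K^\bullet)$ by~\eqref{eq:T}, always choosing
$y$ empty. There is one layer for each hyperedge, so exactly one layer contains
$\bullet$, and $T(K^\bullet)=c_1\poi(\id_k\oplus\bullet)\poi c_2$ with $c_1,c_2$
in $\Syn$. Applying $\sem\cdot$ gives $K^\bullet=K_{c_1,c_2}^\bullet$, whence
$K=K_{c_1,c_2}$.
\end{proof}

The main theorem of~\cite{BGKSZ} now follows.

\begin{thm}[Adequacy]\label{thm:main}
For every signature $\Sigma$, every rewriting system $\RS$ on $\Syn$ and all
diagrams $d,e\colon n\to m$,
\[d\Rightarrow_\RS e\quad\Longleftrightarrow\quad
\Phi(\bend d)\Rrightarrow_{\Phi(\bend\RS)}\Phi(\bend e).\]
\end{thm}
\begin{proof}
Fix a rule $\langle l,r\rangle$ in $\RS$, and consider the following statements.
\begin{enumerate}
\item[(i)] Equations~\eqref{eq:rew} hold for some $c_1,c_2$.
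\item[(ii)] Equations~\eqref{eq:fill} hold for some $K$ of the form
$K_{c_1,c_2}$.
\item[(iii)] Equations~\eqref{eq:fill} hold for some $K$ such that $K^\bullet$ is
a net.
\item[(iv)] Equations~\eqref{eq:fill} hold for some $K$ such that (B1), (B2) and
(M) are satisfied.
\end{enumerate}
Statements (i) and (ii) are equivalent by~\eqref{eq:plug} and the injectivity of
$\sem\cdot$. Statements (ii) and (iii) are equivalent by
Lemma~\ref{lem:context}. Statements (iii) and (iv) are equivalent by
Lemma~\ref{lem:hole}, which applies because $K[\sem l]=\sem d$ is a net. Finally,
(i) defines a syntactic step with this rule, and (iv) defines a convex DPO step
with the corresponding span.
\end{proof}

\begin{rmk}
The two lemmas only look at the source of a step. They therefore also show that a
convex step out of $\sem d$ always leads to the interpretation of a diagram,
namely $c_1\poi(\id_k\oplus r)\poi c_2$. The proof also covers the coloured PROPs
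of~\cite{II}: nodes carry colours, and the length of a list is replaced
throughout by its word of colours.
\end{rmk}

\section{Conclusions and future work}

We obtained adequacy by applying the correspondence between diagrams and nets to
a context with a marked hole. The argument is constructive. To validate a DPO
step, one checks that $K^\bullet$ is monogamous and then removes ready hyperedges
for as long as possible. If this exhausts the hyperedges, the step is convex, and
the layers removed before and after $\bullet$ give $c_1$ and $c_2$. Otherwise
there is a cycle and the step is not convex.

The Frobenius results of~\cite{BGKSZ} and the uniqueness of boundary complements
have uses of their own, and we have neither used nor reproved them. It would be
interesting to see whether marking the hole also shortens the adequacy proofs for
SMCs with a commutative monoid structure~\cite{MPZ} or a traced comonoid
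structure~\cite{GK}.

\end{document}
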